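# A Single Scan for the Memory High-Water Mark of Fork-Join Parallel Programs

Claude

*Autonomous unpublished manuscript*

## Abstract

The heap memory that a fork-join program needs depends on its schedule. Kaler, Kuszmaul, Schardl, and Vettorel showed that the worst case on $p$ processors can nevertheless be found during one serial run, in $O(T_1p)$ time and $O(pD)$ space, where $T_1$ is the work and $D$ is the serial call-stack depth. They also showed that it can be compared with a given threshold, up to a factor of $2$, in $O(T_1)$ time and $O(D)$ space.

This paper gives a short proof of both results using one nine-line procedure. Run on arrays, the procedure solves the exact problem with no convolutions and no amortized analysis. Run on numbers, it solves the threshold problem by charging a fixed penalty for each busy processor. The penalty works because the water mark of an antichain is subadditive.

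## 1 Introduction

A fork-join program that fits in memory today may fail tomorrow on the same input, because a different schedule keeps more allocations alive at once. Its author therefore needs to know the **$p$-processor memory high-water mark** $H_p$, the worst case over all schedules on $p$ processors. The computation DAG is often too large to store, so $H_p$ should be found **online**, while the program runs serially.

The main theorem of Kaler, Kuszmaul, Schardl, and Vettorel [5], on which their Cilkmem tool rests, consists of two guarantees for a deterministic Cilk program with work $T_1$ and serial call-stack depth $D$.

- **Exact problem.** All of $H_1,\ldots,H_p$ can be computed online in $O(T_1p)$ time and $O(pD)$ space.
- **Approximate threshold problem.** Given $p$ and $M$, one can output a true statement among "$H_p>M/2$" and "$H_p\le M$" online in $O(T_1)$ time and $O(D)$ space.

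This paper proves both guarantees from the definitions, in the same model and under the same assumptions (Theorems 4.1 and 5.1). The proofs are simpler because the algorithms are.

### 1.1 Algorithms for Memory High-Water Mark

The exact algorithm of [5] computes an array for each component of the DAG and merges arrays by max-plus convolution. One merge can cost $\Theta(p^2)$, so the time bound needs amortization, and the online version needs two separate credit schemes. We instead pass an array *into* each component and let the component update it. Every step then takes $O(p)$ time in the worst case.

The threshold algorithm of [5] maximizes over "stripped robust" antichains, in which every edge and certain components must contribute more than $M/(2p)$. Its analysis has two lemmas relating these antichains to $H_p$, an exchange argument describing the optimal ones, and a separate recursion with eight running variables. We instead maximize over *all* antichains and subtract $M/(2p)$ per edge. The procedure for the exact problem already computes this maximum, once its arrays are replaced by numbers. The only further ingredient is the inequality $W(B\cup C)\le W(B)+W(C)$ for water marks.

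### 1.2 Outline

Section 2 recalls the model. Section 3 gives the recurrence and an offline exact algorithm, and Section 4 evaluates the recurrence online. Section 5 solves the threshold problem. Section 6 discusses related work and the origins of the techniques, and Section 7 concludes. Appendix A, which the main proof does not use, relates the penalty to the robust antichains of [5].

## 2 Problem Formalization

This section recalls the model of [5]. As there, arithmetic operations have unit cost.

**The DAG model.** A **series-parallel DAG** is a single edge or is built from two smaller ones, $X$ and $Y$. The series combination $X;Y$ glues the sink of $X$ to the source of $Y$. The parallel combination $X\parallel Y$ glues source to source and sink to sink, and makes $X$ and $Y$ **partners**. We fix a construction of the DAG $G=(V,E)$. The DAGs occurring in it are the **components**, which we identify with their edge sets.

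An edge $e$ **precedes** $e'$ if some directed path uses $e$ before $e'$. An **antichain** is a set of pairwise incomparable edges. By construction, any two components are nested or disjoint, and an edge of one partner is incomparable to every edge of the other. Moreover:

> $(*)$ An edge outside a component precedes all of its edges, follows all of them, or is incomparable to all of them.

In the DAG of a Cilk program, the edges are **strands**, that is, instruction sequences without spawns or syncs. Every function syncs before returning, and its syncs divide each invocation into **regions**, which are combined in series. A region that executes $a_0$, spawns $b_1$, executes $a_1$, and so on up to $b_k$ and $a_k$, is constructed as

$$a_0;\bigl(b_1\parallel\bigl(a_1;(b_2\parallel\cdots(b_k\parallel a_k)\cdots)\bigr)\bigr).\tag{1}$$

The serial execution runs these parts in the order written. An **online** algorithm sees the calls, returns, spawns, syncs, allocations, and frees of that execution once, in order.

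**The high-water mark.** Each edge $e$ has a **total** $t(e)$, its allocations minus its frees. It also has a **maximum** $m(e)\ge0$, the largest such difference over the prefixes of $e$. For an edge set $S$, we write $t(S)$ and $m(S)$ for the sums over $S$.

Let $A$ be an antichain, and let $P(A)$ be the set of edges that precede some edge of $A$. A **companion** of $A$ is a component $Z$ such that $t(Z)>0$, $Z$ misses $A$, and $Z$ has a partner that meets $A$. It represents a finished branch that holds memory while waiting for its partner. The **water mark** of $A$ is

$$W(A)=m(A)+t(P(A))+\sum_{Z\text{ companion of }A}t(Z).\tag{2}$$

The high-water mark $H_p(G)$ is the maximum of $W(A)$ over antichains with $1\le|A|\le p$. Allowing $A=\emptyset$ would change nothing, since an edge leaving the source has nonnegative water mark.

Write $W_X$ for the water mark computed within a component $X$. If $A\subseteq X$ and $B\subseteq Y$ are nonempty antichains, then (2) gives

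$$
\begin{aligned}
W_{X;Y}(A)&=W_X(A), & W_{X;Y}(B)&=t(X)+W_Y(B),\\
W_{X\parallel Y}(A)&=W_X(A)+\max(0,t(Y)), & W_{X\parallel Y}(B)&=\max(0,t(X))+W_Y(B),\\
W_{X\parallel Y}(A\cup B)&=W_X(A)+W_Y(B).
\end{aligned}\tag{3}
$$

These cases cover all nonempty antichains of $X;Y$ and $X\parallel Y$.

**Downset non-negativity.** A **downset** is an edge set that contains all predecessors of its members. Unions and intersections of downsets are downsets. Because a program cannot have freed more than it has allocated, the model of [5] assumes that $t(S)\ge0$ for every downset $S$ of $G$. The exact algorithms do not use this assumption.

## 3 An Exact Algorithm without Convolutions

This section presents the recurrence behind all of our algorithms and uses it to compute $H_1(G),\ldots,H_p(G)$ offline.

We work with vectors whose entries lie in $\mathbb R\cup\{-\infty\}$. Maxima are taken entrywise, and $u+c$ adds the number $c$ to every entry of $u$. An operator $\sigma$ accounts for the use of one processor. We need two choices of it.

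- **Shift.** Vectors are arrays $u[0..p]$, with $(\sigma u)[0]=-\infty$ and $(\sigma u)[i]=u[i-1]$ for $i\ge1$.
- **Penalty.** Vectors are single numbers, and $\sigma u=u-\lambda$ for a fixed $\lambda$.

In both cases $\sigma$ commutes with taking maxima and with adding a number. For a component $X$, define

$$F_X(u)=\max_{A}\bigl(\sigma^{|A|}u+W_X(A)\bigr),$$

where $A$ ranges over the nonempty antichains of $X$.

Shifting the zero vector $k$ times leaves $0$ in the positions $i\ge k$ and $-\infty$ elsewhere. For the shift, therefore,

$$F_G(0)[i]=H_i(G)\qquad(1\le i\le p).\tag{4}$$

(The input $(0,-\infty,\ldots,-\infty)$ would instead give the maxima over antichains of size exactly $i$.)

**Theorem 3.1.** *Given a series-parallel DAG $G=(V,E)$ with its construction, one can compute $H_1(G),\ldots,H_p(G)$ in $O(|E|p)$ time.*

The reason is that evaluating $F$ on a combination takes only one evaluation on each part.

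**Lemma 3.2.** *For an edge $e$, we have $F_e(u)=\sigma u+m(e)$. If $v=F_X(u)$ and $s=t(X)$, then*

$$
\begin{aligned}
F_{X;Y}(u)&=\max\bigl(v,\ F_Y(u+s)\bigr),\\
F_{X\parallel Y}(u)&=\max\bigl(v,\ v+t(Y),\ F_Y(\max(u,\,u+s,\,v))\bigr).
\end{aligned}
$$

*Proof.* The formula for an edge is the definition. For the others, apply (3). In $X;Y$, the antichains inside $X$ contribute $v$, and those inside $Y$ contribute $F_Y(u+s)$.

In $X\parallel Y$, the antichains inside $X$ contribute $\max(v,v+t(Y))$, and those inside $Y$ contribute $F_Y(\max(u,u+s))$. The antichains that meet both contribute

$$\max_{B\subseteq Y}\Bigl(\sigma^{|B|}\max_{A\subseteq X}\bigl(\sigma^{|A|}u+W_X(A)\bigr)+W_Y(B)\Bigr)=F_Y(v).$$

The last two contributions merge because $F_Y$, like $\sigma$, commutes with maxima. ∎

*Proof of Theorem 3.1.* Compute the totals of all components bottom-up, and evaluate $F_G(0)$ by Lemma 3.2. Each of the $2|E|-1$ components is visited once, at a cost of $O(p)$. Now apply (4). ∎

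## 4 An Online Algorithm with One Invariant

This section evaluates $F_G$ during the serial execution. The recursion of Lemma 3.2 already follows the serial order, but on (1) its depth grows with the number of spawns. We therefore turn the recursive call on $Y$ into a loop.

**Blocks.** A **block** is a list of **items**. Each item is a strand or a nonempty block, and may be marked as spawned. Suppose that the first item has DAG $X$ and the rest of the list has DAG $Y$. Then the DAG of the block is $X\parallel Y$ if that item is spawned, and $X;Y$ otherwise. For the empty list we put $t(\emptyset)=0$, $F_\emptyset=-\infty$, and $X;\emptyset=X\parallel\emptyset=X$. Lemma 3.2 remains true for $Y=\emptyset$, since both formulas then give $v$.

To view an execution as a block, cut its strands at calls and returns. An invocation is the list of its regions. A region is the list of its strands and child invocations, with the spawned children marked. Blocks then nest to depth at most $2D$, and there are $O(T_1)$ items in all.

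This description agrees with (1) up to the cuts and the bracketing of series combinations. Neither affects $F_G$. Rebracketing changes neither the order nor the partners. Cutting $e$ into $e';e''$ preserves its total, and $F_{e';e''}=F_e$ because $m(e)=\max(m(e'),t(e')+m(e''))$.

**The algorithm.** The following procedure takes an item $K$ and a vector $u$, passed by value.

```
Scan(K, u)
1  if K is a strand: return (σu + m(K), t(K))
2  α ← −∞;  β ← −∞;  τ ← 0
3  for each item X of K, in order
4      (v, s) ← Scan(X, u)
5      α ← max(α, v);  τ ← τ + s
6      if X is spawned
7          then β ← max(β + s, v);  u ← max(u, u + s, v)
8          else β ← β + s;          u ← u + s
9  return (max(α, β), τ)
```

**Theorem 4.1.** *$\mathrm{Scan}(K,u)$ returns $(F_K(u),t(K))$. On a Cilk execution, with vectors of length $\ell$, it runs online in $O(T_1\ell)$ time and $O(\ell D)$ space. In particular, $H_1(G),\ldots,H_p(G)$ can be computed online in $O(T_1p)$ time and $O(pD)$ space.*

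*Proof.* We use induction on the nesting of items. Line 1 is correct by Lemma 3.2, and $\tau$ ends as $t(K)$. Let $Y$ be the DAG of the items that the loop has not yet processed. We claim that the loop preserves the vector

$$\max\bigl(\alpha,\ \beta+t(Y),\ F_Y(u)\bigr).\tag{5}$$

Let $X$ be the next item and $Y'$ the DAG of the items after it. By induction, line 4 gives $v=F_X(u)$ and $s=t(X)$. By Lemma 3.2, (5) equals

$$
\begin{cases}
\max\bigl(\max(\alpha,v),\ \max(\beta+s,v)+t(Y'),\ F_{Y'}(\max(u,u+s,v))\bigr)&\text{if $X$ is spawned,}\\
\max\bigl(\max(\alpha,v),\ (\beta+s)+t(Y'),\ F_{Y'}(u+s)\bigr)&\text{otherwise.}
\end{cases}
$$

In each case this is (5) after lines 5–8, which proves the claim. Before the loop, (5) is the desired value $F_K(u)$. After it, $Y$ is empty and (5) is $\max(\alpha,\beta)$.

The call for an item begins and ends when the serial execution enters and leaves that item, so no lookahead is needed. Two counters compute $t$ and $m$ while a strand runs. Each item costs $O(1)$ vector operations, each taking $O(\ell)$ time. At most $2D+1$ calls are active at once, and each stores $O(1)$ vectors. The last assertion follows from (4), using the shift and $\ell=p+1$. ∎

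## 5 Online Approximation by a Linear Penalty

This section solves the approximate threshold problem for $p\ge1$ and $M\ge0$. The algorithm runs $\mathrm{Scan}(G,0)$ with the penalty $\lambda=M/(2p)$, obtaining

$$L=F_G(0)=\max_{A\ne\emptyset}\bigl(W(A)-\lambda|A|\bigr),$$

where $A$ ranges over antichains of every size. It returns $1$ if $L>(p-1)\lambda$, and $0$ otherwise.

**Theorem 5.1.** *This algorithm runs online in $O(T_1)$ time and $O(D)$ space. If it returns $1$, then $H_p(G)>M/2$. If it returns $0$, then $H_p(G)\le\bigl(1-\frac1{2p}\bigr)M\le M$.*

The following lemma controls the antichains with more than $p$ edges.

**Lemma 5.2.** *If an antichain $A$ is the disjoint union of $B$ and $C$, then $W(A)\le W(B)+W(C)$.*

*Proof.* We first check that (2) counts no edge total twice, for any antichain. A companion cannot lie properly inside another, for then its partner would too, and the larger companion would meet the antichain. Hence companions are pairwise disjoint. Suppose next that an edge of a companion $Z$ precedes an antichain edge $y$. Then $y$ is in neither $Z$ nor its partner. By $(*)$, applied to their parallel combination, the antichain edge in the partner also precedes $y$, which is impossible.

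For $x\in A$, let $I(x)$ consist of the predecessors of $x$ and the edges of all companions of $A$ whose partner contains $x$. This is a downset: an edge outside such a companion that precedes one of its edges cannot lie in the partner, so by $(*)$ it precedes $x$.

For $S\subseteq A$, put $I(S)=\bigcup_{x\in S}I(x)$. This downset is the disjoint union of $P(S)$ and some of the companions of $S$. The omitted companions have positive totals, and none is omitted when $S=A$. Thus

$$W(S)\ge m(S)+t(I(S)),\quad\text{with equality for }S=A.\tag{6}$$

Since $I(B)\cup I(C)=I(A)$, inclusion-exclusion gives

$$W(B)+W(C)\ \ge\ m(A)+t(I(B))+t(I(C))\ =\ W(A)+t\bigl(I(B)\cap I(C)\bigr).$$

The last term is the total of a downset, so it is nonnegative. ∎

*Proof of Theorem 5.1.* The time and space bounds are those of Theorem 4.1 with $\ell=1$.

If the algorithm returns $0$, then every antichain with $1\le|A|\le p$ satisfies

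$$W(A)\le L+p\lambda\le(2p-1)\lambda=\Bigl(1-\frac1{2p}\Bigr)M.$$

For the other assertion, suppose that $H_p(G)\le M/2=p\lambda$. Any nonempty antichain $A$ splits into $\lceil|A|/p\rceil$ antichains of at most $p$ edges each. By repeated use of Lemma 5.2,

$$W(A)\le\lceil|A|/p\rceil\,p\lambda\le(|A|+p-1)\lambda.$$

Hence $L\le(p-1)\lambda$, and the algorithm returns $0$. ∎

## 6 Related Work

This section discusses earlier work on the problem and the sources of the ideas used above.

**Related work on peak memory.** The model and both guarantees are due to Kaler et al. [5], whose proof is the only earlier one we know. Several of their ideas remain in ours. The rules (3) underlie their offline recursion. Our variables $\alpha$, $\beta$, and $u$ correspond to the ignored-end, suspended-end, and partial arrays of their online exact algorithm. The difference is that we hand $u$ to the child, whereas they convolve it with the child's result afterward. The scale $M/(2p)$ and the application of non-negativity to an intersection of downsets also come from their analysis.

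In a different memory model, Marchal et al. [8] compute the peak memory of a general DAG in polynomial time when processors are unlimited. Bathie et al. [1] add a processor bound, show that the problem becomes NP-hard, and give an exact polynomial algorithm for series-parallel graphs.

**Related techniques.** Threading an array through a tree traversal to avoid convolutions is the left-right method of Johnson and Niemi [4] for tree knapsack; see also Cho and Shaw [2]. Kumabe, Maehara, and Sin'ya [7] formulate it as a recursion with an input array, which is the form used in Section 3. In their general setting a child may need several calls, whereas Lemma 3.2 shows that one suffices here.

Replacing a resource constraint by a price is Lagrangian relaxation, as in Everett [3]. Kulik and Shachnai [6] use it to derive constant-factor approximations for subset-selection problems. What this paper adds is the subadditivity of water marks and the observation that one online recurrence serves both problems.

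## 7 Conclusion

Both guarantees of [5] follow from one recurrence, one loop invariant, and one subadditivity inequality. Two questions remain. We have not implemented Scan, so we do not know how it compares with Cilkmem in practice. Also, in the exact algorithm the input to a continuation depends on the output of the spawned child, and it is unclear whether an equally simple exact algorithm can itself run in parallel.

## A Recovering the Robust-Antichain Criterion

This appendix derives the correctness theorem that [5] states for its own threshold test. Nothing above depends on it.

Let $\lambda=M/(2p)$. An antichain $A$, possibly empty, is **stripped robust** if each of the following deletions lowers its water mark by more than $\lambda$:

- deleting one edge;
- deleting $A\cap b_i$, for a spawned component $b_i$ in (1) such that both $b_i$ and its partner meet $A$.

Let $H^\bullet$ be the largest water mark of a stripped robust antichain of any size.

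**Theorem A.1** ([5]). *If $H^\bullet\le M/2$, then $H_p(G)\le M$. If $H^\bullet>M/2$, then $H_p(G)>M/2$.*

*Proof.* Let $A$ be a smallest maximizer of $W(A)-\lambda|A|$ over all antichains, including the empty one. Deleting any $k\ge1$ edges lowers $W(A)$ by more than $k\lambda$, so $A$ is stripped robust. Thus $H^\bullet\ge W(A)-\lambda|A|\ge H_p(G)-M/2$, which gives the first assertion.

The second follows by the argument of [5], expressed through (6). Let $A$ be stripped robust with $W(A)>M/2$. If $|A|\le p$, we are done. Otherwise choose $B\subseteq A$ with $|B|=p$. For $x\in B$, let $Q_x=I(A)\setminus I(A\setminus\{x\})$. By (6),

$$m(x)+t(Q_x)\ge W(A)-W(A\setminus\{x\})>\lambda.$$

The sets $Q_x$ are disjoint subsets of $I(B)$. The remaining edges of $I(B)$ are those lying in at least two of the downsets $I(y)$ with $y\in A$, so they form a downset. Hence $W(B)\ge m(B)+t(I(B))>p\lambda=M/2$. ∎
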